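# N=(n|n) supersymmetric dispersionless Toda lattice hierarchies and their Hirota equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$, we construct a dispersionless two-dimensional Toda hierarchy with $N=(n|n)$ supersymmetry. The case $n=1$ is the hierarchy of Kadyshevsky and Sorin. The lowest flows give a local, manifestly supersymmetric, integrable extension of the heavenly equation in $1+2$ dimensions; for $n>2$, this answers a question of Kuznetsova, Popowicz, and Toppan. We prove that solutions with analytic initial data are, locally in time, limits of lattice solutions, with an error quadratic in the lattice spacing. For even $n$, the hierarchy is equivalent to Hirota-type equations for a single free energy. For $n=1$, it is equivalent to three explicit generating equations for one scalar superfield.

## 1. Introduction

Long-wave limits of integrable lattices connect soliton theory with self-dual gravity, conformal maps, and string theory. The standard example is the two-dimensional Toda lattice (2DTL) hierarchy [1]. Its dispersionless limit begins with the heavenly equation and is encoded in one function, the free energy, which obeys the dispersionless Hirota equations [2]–[4]. Formal expansions of lattice solutions around dispersionless ones were constructed in [5].

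The supersymmetric theory is less complete. The $N=(1|1)$ 2DTL hierarchy was introduced in [6]. Its hidden $N=(2|2)$ supersymmetry was established in [7], [8], and its Hamiltonian structures were studied in [9]. The continuum limit of its first equation appeared in [10]. Kadyshevsky and Sorin [11] then obtained the formal limit of all the $N=(1|1)$ flows, with a Lax representation on a phase space having one Grassmann coordinate. The hidden flows are absent from that limit.

Popowicz and Toppan [12] found an $N=2$ heavenly equation, without a corresponding hierarchy. Kuznetsova, Popowicz, and Toppan [13] obtained further equations with $N\le2$. They asked whether integrable extensions with $N>2$, in particular $N=4$, exist in $1+2$ dimensions.

We address three problems that, to our knowledge, these works leave open:

1. constructing dispersionless hierarchies with extended supersymmetry, and heavenly equations with $N>2$;
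2. proving that lattice solutions converge to dispersionless ones;
3. expressing the hierarchy through one scalar function.

The last two are open already for the hierarchy of [11].

The main obstacle is that the fermionic Lax functions have nonzero mutual brackets, so the scalar Hamilton–Jacobi function of [2] cannot describe them. *We replace it with a generating function taking values in the group of the Poisson algebra of the Grassmann coordinates.* We also use three familiar ideas: Clifford quantization of Grassmann variables [14], Toda systems on continual Lie algebras [15], and the generation of supersymmetry flows by odd elements of a centralizer [16].

Section 2 sets up the lattice hierarchy in terms of symbols. In Sec. 3, we prove convergence, introduce the generating functions, and derive the extended heavenly equation. The Hirota equations are obtained in Sec. 4. Section 5 collects the results and their limitations.

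## 2. N=(n|n) 2DTL hierarchy

We first write the lattice flows in a form that is regular at zero spacing.

### 2.1. Operators and their symbols

Fields are smooth functions of $s\in\mathbb R$ with values in a finite-dimensional complex Grassmann algebra, to which we adjoin fermionic constants $\epsilon$ when needed. A *symbol* is a series

$$F=\sum_{I,m}f_{I,m}(s)\,\theta^Iw^m,\qquad I\subset\{1,\dots,n\},\tag{1}$$

where the $\theta_a$ anticommute with each other and with fermionic fields. The space $\mathcal P^+$ ($\mathcal P^-$) consists of the symbols with $m$ bounded above (below). We write $(F)_m$ for the coefficient of $w^m$, and $\iota$ for the reflection $(w,\theta)\to(-w,-\theta)$.

An associative product is defined by

$$fw^m\star hw^{r}=f\big(s-\tfrac{\hbar r}2\big)\,h\big(s+\tfrac{\hbar m}2\big)\,w^{m+r},\qquad \theta_a\star\theta_b=\theta_a\theta_b+\hbar\delta_{ab},\tag{2}$$

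with $\theta^I$ equal to the $\star$-product of its factors. The bracket

$$\{F,G\}_\hbar=\hbar^{-1}\big(F\star G-(-1)^{|F||G|}G\star F\big)\tag{3}$$

becomes at $\hbar=0$ the Poisson superbracket

$$\{F,G\}=w\partial_wF\,\partial_sG-\partial_sF\,w\partial_wG+[F,G],\qquad [F,G]:=2\sum_aF\overleftarrow\partial_{a}\overrightarrow\partial_{a}G,\tag{4}$$

where $\partial_a=\partial/\partial\theta_a$.

Let $e^\partial$ shift $j\in\mathbb Z$, and let $\gamma_a$ be odd Clifford generators with $\gamma_a^2=1$. The map

$${\rm Op}:\ f\theta^Iw^m\mapsto\hbar^{|I|/2}f(\hbar j+\hbar m/2)\,\gamma^Ie^{m\partial}\tag{5}$$

takes (2) into the product of lattice operators.

For $n\le2$, the $\iota$-invariant symbols can also be represented by the scalar operators of [11]. These have a grading $d$ and an involution $*$ that changes the sign of fermionic fields. We give them the associative product $\mathbb O_1\cdot\mathbb O_2=\mathbb O_1^{*(d_2)}\mathbb O_2$, and let fermionic derivatives act with an extra sign $(-1)^d$. The graded commutator is then the generalized bracket $[\mathbb O_1^{*(d_2)},\mathbb O_2\}$ of [11], and the composite operators $L^m_*$ of that paper are ordinary powers. The shift becomes an odd element $\Theta$, with $\Theta\cdot f_j=(-1)^{|f|}f_{j+1}\cdot\Theta$. We can therefore set

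$$\gamma_1e^\partial=\Theta,\qquad\gamma_2e^\partial=i(-1)^j\Theta,\tag{6}$$

because these operators anticommute and both square to $\Theta^2$.

### 2.2. Lax equations and the algebra of flows

*Lax data* $U^\pm=(\mu^\pm,\eta^\pm_1,\dots,\eta_n^\pm)$ consist of a bosonic symbol and $n$ fermionic symbols in $\mathcal P^\pm$. They change sign under $\iota$, have the form

$$\mu^+=w+O(1),\quad\eta^+_a=\theta_a+O(w^{-1}),\quad\mu^-=cw^{-1}+O(1),\quad\eta_a^-=e_a+O(w),\tag{7}$$

and satisfy

$$\{\mu^\alpha,\eta_a^\alpha\}_\hbar=0,\qquad\{\eta_a^\alpha,\eta_b^\alpha\}_\hbar=2\delta_{ab},\qquad\alpha=\pm.\tag{8}$$

At $\hbar=0$, the part of $e_a$ linear in $\theta$ is given by an orthogonal matrix. We then require that its determinant be $1$ and that $c$ be invertible.

Let $\mathfrak a_\pm$ be the Lie algebra, under (3), of bosonic $\iota$-invariant polynomials in $\theta$ and $w^{\pm1}$ with constant coefficients and no $w^0$ term. We denote the bracket of the direct sum $\mathfrak a=\mathfrak a_+\oplus\mathfrak a_-$ by $[X,Y]$; the two summands commute by definition.

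For $X\in\mathfrak a$, let $X^\pm$ be its $\mathfrak a_\pm$ component after the substitution $w^{\pm1}\to\mu^\pm$, $\theta_a\to\eta_a^\pm$, made with $\star$-products. The hierarchy is

$$D_XU^\alpha=\{B_X^\alpha,U^\alpha\}_\hbar,\qquad B_X=(X^+)_{\ge0}+(X^-)_{<0},\qquad B^\alpha_X=B_X-X^\alpha.\tag{9}$$

The symbol $B_X^+$ contains only negative powers of $w$, and $B_X^-$ only nonnegative ones. Hence the flows preserve (7). They preserve (8) by the Jacobi identity.

Compatibility follows by the usual splitting argument. Equations (8) and (9) give

$$D_XY^\alpha-D_YX^\alpha+[X,Y]^\alpha=\{B_X,B_Y\}_\hbar-\{B_X^\alpha,B_Y^\alpha\}_\hbar.$$

Adding the nonnegative part for $\alpha=+$ to the negative part for $\alpha=-$, we obtain

$$D_XB_Y-D_YB_X+B_{[X,Y]}=\{B_X,B_Y\}_\hbar.\tag{10}$$

By subtraction, (10) also holds with $B^\alpha$ in place of $B$. Therefore,

$$D_XD_Y-D_YD_X=-D_{[X,Y]}.\tag{11}$$

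We realize the $D_X$ as invariant vector fields on a formal supergroup, with one time for each $\iota$-invariant monomial $\theta^Iw^m$, $m\ne0$. By (11), any initial Lax data determine a unique formal series solution. Except in Sec. 3.1, solutions are understood in this sense.

Writing $D_{\epsilon\theta_aw^{\pm1}}=\epsilon D_a^\pm$ and $D_{w^{\pm2}}=\partial_\pm=\partial/\partial x_\pm$, we find the $N=(n|n)$ supersymmetry algebra

$$D^\pm_aD^\pm_b+D^\pm_bD^\pm_a=-2\delta_{ab}\partial_\pm,\qquad D_a^+D_b^-+D_b^-D_a^+=0.\tag{12}$$

For $n\le2$, put $L^\pm=\hbar^{-1/2}{\rm Op}(\eta^\pm_1\star\mu^\pm)$. The flows (9) with $X$ free of $\theta_2$ are then the lattice Lax equations of [11], with the times rescaled as in that paper. If $\eta_1\star\mu$ contains $(f_m\theta_1+h_m\theta_2)w^m$ for odd $m$ and $(f_m+h_m\theta_1\theta_2)w^m$ for even $m$, the coefficients of $\Theta^m$ in $L$ are, respectively,

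$$f_m+i(-1)^jh_m,\qquad\hbar^{-1/2}f_m-i\hbar^{1/2}(-1)^jh_m.\tag{13}$$

The scaling postulated in [11] is the case $h_m=0$. Thus $\theta_2$ records the difference between the even and odd sublattices.

For $n=1$ and $\hbar=0$, we recover the dispersionless hierarchy of [11], with $p=w^2$, $\pi=\theta w$, and $\mathcal L=\eta\mu$. The inverse relations are $\mu^2=\frac12\{\mathcal L,\mathcal L\}$ and $\eta=\mathcal L/\mu$.

## 3. The dispersionless N=(n|n) 2DTL hierarchy

We give this name to system (7)–(9) at $\hbar=0$. We show that it is a limit at the level of solutions, and then extract its first equation.

### 3.1. Convergence of the semiclassical limit

Let the coefficients in (1) be Fourier transforms of finite measures, $f(s)=\int e^{i\nu s}d\hat f(\nu)$. We fix $R_\pm>0$ and define norms on $\mathcal P^\pm$ by

$$\|F\|_\rho=\sum_{I,m}R_\pm^m\int(1+|m|+|\nu|)\,e^{\rho(|m|+|\nu|)}\,d|\hat f_{I,m}|(\nu).\tag{14}$$

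For suitable $R_\pm$ and $\rho$, these are finite for all periodic Lax data that are jointly holomorphic for $s$ in a strip and $w$ in a punctured neighborhood of $\infty$ or $0$.

**Convergence.** *Let dispersionless Lax data $U$ satisfy $\|U\|_{\rho_0}<\infty$. Let $X\in\mathfrak a$ and $0<\rho<\rho_0$. There are $T,C,\hbar_0>0$ and, for $0\le\hbar\le\hbar_0$, Lax data $U_\hbar(\tau)$ solving (9) with $D_X=d/d\tau$, such that $U_0(0)=U$ and*

$$\|U_\hbar(\tau)-U_0(\tau)\|_\rho\le C\hbar^2,\qquad|\tau|\le T.\tag{15}$$

We prove this in three steps.

*a. Estimates.* The $\star$-product of the modes $e^{i\nu s}\theta^Iw^m$ and $e^{i\nu's}\theta^Kw^{m'}$ is one mode multiplied by

$$\pm\hbar^{|I\cap K|}e^{i\hbar\sigma/2},\qquad\sigma=m\nu'-m'\nu.$$

Reversing the factors, with the graded sign, replaces $\hbar$ with $-\hbar$. The multipliers of the graded-symmetrized product $\bullet$ and of bracket (3) are therefore even in $\hbar$. For $\hbar\le1$, they are bounded by $1$ and $2+|\sigma|$, respectively. They differ from their values at $\hbar=0$ by at most $C\hbar^2(1+|\sigma|)^3$.

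Since $|\sigma|\le(|m|+|\nu|)(|m'|+|\nu'|)$, norm (14) is submultiplicative for $\star$ and $\bullet$, and for $r'<r\le\rho_0$ we have

$$\|\{F,G\}_\hbar\|_{r'}\le\frac{C}{r-r'}\|F\|_r\|G\|_r,\tag{16}$$

$$\|F\bullet G-FG\|_{r'}+\|\{F,G\}_\hbar-\{F,G\}\|_{r'}\le C_{r,r'}\hbar^2\|F\|_r\|G\|_r.\tag{17}$$

In (16), the polynomial weights of $F$ and $G$ absorb $2+|\sigma|$, and the loss of radius absorbs the polynomial weight of the result.

*b. Initial data.* Fix $\rho<\rho_3<\rho_2<\rho_1<\rho_0$. We restore (8) at $\hbar\ne0$ by a Gram–Schmidt procedure. Put

$$\Pi_aF=F-\tfrac12\hat\eta_a\star\{\hat\eta_a,F\}_\hbar,\qquad\mathcal NF=F\star\big(\tfrac12\{F,F\}_\hbar\big)^{-1/2},$$

with the root given by the binomial $\star$-series, and define successively

$$\hat\eta_a=\mathcal N\,\Pi_{a-1}\cdots\Pi_1\eta_a,\qquad\hat\mu=\Pi_n\cdots\Pi_1\mu.$$

For fermionic $F$, the element $\frac12\{F,F\}_\hbar=F\star F/\hbar$ commutes with $F$. Hence $\{\hat\eta_a,\hat\eta_a\}_\hbar=2$, and the Jacobi identity gives $\{\hat\eta_a,\Pi_aF\}_\hbar=0$. Later operations preserve the relations already obtained, so (8) holds. Form (7) and the parities are also preserved.

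By (16) and (17), each of these finitely many operations changes its argument by $O(\hbar^2)$, with an arbitrarily small loss of radius. In particular, the binomial series converge for small $\hbar$. We obtain data $U_\hbar(0)$ with $\|U_\hbar(0)-U\|_{\rho_1}=O(\hbar^2)$.

*c. Evolution.* We extend the right-hand side $V_\hbar(U)$ of (9) to all data of form (7) by computing $X^\pm$ with $\bullet$ in a fixed order. This changes nothing when (8) holds. The symbol $B_X$ has bounded degree in both directions, so its norms with $R_+$ and $R_-$ are equivalent. By (16), on bounded sets of the $r$-norm,

$$\|V_\hbar(U)\|_{r'}\le\frac C{r-r'},\qquad\|V_\hbar(U_1)-V_\hbar(U_2)\|_{r'}\le\frac{C\|U_1-U_2\|_r}{r-r'}.$$

The abstract Cauchy–Kovalevskaya theorem [17] states that if these bounds hold in a ball around the initial value for $r'<r\le\rho_1$, then a unique solution exists and stays in that ball of the $r$-norm for $|\tau|<a(\rho_1-r)$. Here $a>0$ depends only on $C$, $\rho_1$, and the size of the ball. Thus the $U_\hbar$ exist on a common interval and are uniformly bounded in the $\rho_2$-norm.

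Because $V_\hbar$ is polynomial, the difference $Z=U_\hbar-U_0$ satisfies

$$dZ/d\tau=\mathcal V(\tau)Z+V_\hbar(U_0)-V_0(U_0),$$

where $\mathcal V$ is linear with bound $C/(r-r')$. The source and the initial value are $O(\hbar^2)$ in the $\rho_3$-norm.

We iterate the integral equation. In the $j$th term, we divide $\delta=\rho_3-\rho$ into $j$ equal steps, which bounds that term by

$$C'\hbar^2(Cj/\delta)^j|\tau|^j/j!\le C'\hbar^2(Ce|\tau|/\delta)^j.$$

The remainder obeys the same bound without $\hbar^2$. Taking $T\le\delta/(2Ce)$ proves (15).

Finally, each defect $Z$ in relations (8) satisfies $dZ/d\tau=\{B^\alpha_X,Z\}_\hbar$ with $Z(0)=0$. It vanishes by the same iteration, which completes the proof.

For $n\le2$, it follows that the profiles $f_m,h_m$ in (13) converge with error $O(\hbar^2)$, uniformly along the lattice.

### 3.2. Generating functions

From now on, $\hbar=0$. We solve $\mu^\pm=k^{\pm1}$ for $w$ at fixed $\theta$ and $s$, and call the resulting series $W^\pm(k)$. The reflection $\iota$ acts on $k$ as on $w$. Omitting the index $\alpha$, we put

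$$W=k\exp q,\qquad\tilde F=F(W,\theta,s),\qquad F'=\widetilde{w\partial_wF},\qquad\mathcal D=\partial_s-[q,\,\cdot\,].$$

A derivative $\delta$ with respect to $s$, $\theta_a$, or a time satisfies $\delta\tilde F=\widetilde{\delta F}+(\delta q)F'$. Since $[q,q]=0$, bracket (4) becomes

$$\widetilde{\{F,G\}}=[\tilde F,\tilde G]+F'\,\mathcal D\tilde G-(\mathcal D\tilde F)\,G'.\tag{18}$$

Here $\tilde\mu=k^{\pm1}$, and $\mu'$ is invertible. Relations (8) are therefore equivalent to

$$\mathcal D\tilde\eta_a=0,\qquad[\tilde\eta_a,\tilde\eta_b]=2\delta_{ab}.\tag{19}$$

Likewise, for any bosonic symbol $B$, the equation $DU=\{B,U\}$ is equivalent to

$$Dq=\mathcal D\tilde B,\qquad D\tilde\eta_a=[\tilde B,\tilde\eta_a].\tag{20}$$

When (20) holds for all the $B_X^\alpha$, formula (18) turns Eq. (10) for $B^\alpha$ into

$$D_X\tilde B^\alpha_Y-D_Y\tilde B^\alpha_X+\tilde B^\alpha_{[X,Y]}=[\tilde B^\alpha_X,\tilde B^\alpha_Y].\tag{21}$$

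Let $\mathfrak g$ be the Lie algebra of bosonic polynomials in $\theta$ with the bracket $[\,,]$. Let $\mathfrak g_0$ be its part even in $\theta$, and $G_0$ the simply connected group of $\mathfrak g_0$. We consider

$$\Psi^+={\rm Exp}\sum_{m<0}A_mk^m,\qquad\Psi^-=g\,{\rm Exp}\sum_{m>0}A_mk^m,\tag{22}$$

where $g\in G_0$, and $A_m\in\mathfrak g$ has the parity of $m$ in $\theta$. The symbol Exp denotes group elements, multiplied by the Campbell–Hausdorff formula. Their action Ad preserves both the bracket $[\,,]$ and the ordinary product.

**Hamilton–Jacobi form.** *Any $\Psi^\pm$ of form (22) define Lax data by*

$$q=\partial_s\Psi\,\Psi^{-1},\qquad\tilde\eta_a={\rm Ad}\Psi\,\theta_a.\tag{23}$$

*These data solve the hierarchy if*

$$D_X\Psi^\alpha\,(\Psi^\alpha)^{-1}=\tilde B_X^\alpha\quad\text{for all }X,\tag{24}$$

*and every solution is obtained in this way.*

Indeed, (23) implies (19), and (24) implies (20). For the converse, we first solve ${\rm Ad}\Psi\,\theta_a=\tilde\eta_a$ at $s=0$ and zero times.

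The quadratic elements of $\mathfrak g_0$ generate the rotations, so we can remove the linear part of $e_a$. Write $\tilde\eta_a=\theta_a+f_a+\cdots$, where $f_a$ is the lowest remaining term. We order the $k^0$ terms by their degree in $\theta$, and the subsequent terms by the power of $k$.

By (19), $\partial_af_b+\partial_bf_a=0$. For the part of degree $r$ in $\theta$, Euler's identity then gives $f_a=\partial_a\sum_b\theta_bf_b/(r+1)$. Hence $f_a=[P,\theta_a]$ for a bosonic $\iota$-invariant $P$, and ${\rm Exp}(-P)$ removes this term. Iteration gives $\Psi$.

By (20) and (21), the connection $(q,\tilde B_X^\alpha)$ is flat, so it transports $\Psi$ to all $s$ and all times. By (19) and (20), ${\rm Ad}\Psi^{-1}\tilde\eta_a$ remains equal to $\theta_a$. This proves the converse.

The same argument shows that arbitrary initial functions $\Psi^\pm(k,s)$ extend to a solution of (24).

### 3.3. The dispersionless N=(n|n) 2DTL equation and its symmetries

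Put $A=A_{-1}$. By (23), $c=\exp(\partial_sg\,g^{-1})$ and $e_a={\rm Ad}g\,\theta_a$. The leading terms of (24) are

$$D_Xg\,g^{-1}=(X^+)_0-(X^-)_0,\qquad D_XA=(X^-)_{-1}-(X^+)_{-1}.\tag{25}$$

We take $X=\epsilon\theta_aw^{\pm1}$ and use $W^+=k+\partial_sA+\cdots$ and $\tilde\eta_a^+=\theta_a+k^{-1}[A,\theta_a]+\cdots$. This gives the *$N=(n|n)$ heavenly equation*

$$D_a^+g\,g^{-1}=[A,\theta_a]-\theta_a\partial_sA,\qquad D_a^-A=\exp(\partial_sg\,g^{-1})\,{\rm Ad}g\,\theta_a,\qquad a=1,\dots,n.\tag{26}$$

Expanded in the internal variables $\theta$, this is a local system for $2^{n-1}$ bosonic and $2^{n-1}$ fermionic superfields. They depend on $x_+,x_-,s$ and $2n$ fermionic times. Only $D_a^\pm$ and $\partial_s$ occur, so all the supersymmetries are manifest. Two further properties show that it is an integrable extension of the heavenly equation.

**Lax representation.** *Equations (26) alone imply the zero-curvature equations (10) for*

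$$\begin{aligned}B_{\epsilon\theta_aw}&=\epsilon(\theta_aw+D_a^+g\,g^{-1}),&B_{w^2}&=w^2-2w\,\partial_sA+\partial_+g\,g^{-1},\\ B_{\epsilon\theta_a/w}&=\epsilon w^{-1}D_a^-A,&B_{w^{-2}}&=c^2w^{-2}+w^{-1}\partial_-A.\end{aligned}\tag{27}$$

To see this, let $\hat g$ be the substitution $w^{-1}\to c/w$, $\theta_a\to e_a$ in constant symbols. By Sec. 3.2 with $\Psi^-=g$, it preserves brackets and satisfies $D(\hat gZ)=\{Dg\,g^{-1},\hat gZ\}$. For $Y=\epsilon\theta_aw$ and $Z=\epsilon'\theta_b/w$, Eqs. (26) read

$$D_Yg\,g^{-1}=\{A/w,Y\},\qquad D_ZA/w=\hat gZ.$$

Hence

$$D_YB_Z-D_ZB_Y=\{D_Yg\,g^{-1},\hat gZ\}-\{\hat gZ,Y\}=\{B_Y,B_Z\}.$$

For two elements $Y_1,Y_2$, the Maurer–Cartan and Jacobi identities reduce (10) to $B_X=X+\{A/w,X\}+D_Xg\,g^{-1}$, with $X=[Y_1,Y_2]$. For two elements $Z_1,Z_2$, it reduces to $B_X=\hat gX+D_XA/w$, with $X=[Z_1,Z_2]$. Both formulas agree with (27). The fermionic covariant derivatives thus obey (12), and the remaining equations follow by taking their squares.

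At zero fermionic times and $A=0$, the $w^0$ term of (10) for the pair $w^2,w^{-2}$ gives the bosonic limit

$$\partial_-(\partial_+g\,g^{-1})=-2\partial_s\exp(2\partial_sg\,g^{-1}).\tag{28}$$

For $g={\rm Exp}\,\phi$ with $\phi$ independent of $\theta$, this is the heavenly equation $\partial_+\partial_-\phi=-2\partial_se^{2\partial_s\phi}$. We must still show that (26) imposes no further restrictions on its solutions.

**Free data.** *Set all times except $x_\pm$ to zero. The restrictions of $g$ and $A$ to $x_-=0$ and to $x_+=0$ can be prescribed as arbitrary formal series agreeing at the origin. They are attained by a solution of the hierarchy, and hence of (26).*

For $X=w^2$ and $\alpha=+$, the right-hand side of (24) is $B_{w^2}(W^+)-k^2$. Its coefficients give

$$\partial_+g\,g^{-1}=-2\partial_sA_{-2}+\cdots,\qquad\partial_+A_{-m}=2\partial_sA_{-m-2}+\cdots\quad(m\ge1).$$

For $X=w^{-2}$ and $\alpha=-$, after applying ${\rm Ad}g^{-1}$, we similarly obtain

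$${\rm Ad}g^{-1}(c^{-1}\partial_-A)=2\partial_sA_1,\qquad g^{-1}\partial_-g=-2\partial_sA_2+\cdots,\qquad\partial_-A_m=-2\partial_sA_{m+2}+\cdots.$$

The dots are differential polynomials in the $A_r$ whose index has the same sign as the one displayed on the right and a smaller absolute value. The prescribed Taylor coefficients therefore give two independent triangular systems for the initial values of the $A_m$. We solve them by successive integrations in $s$ and apply the last remark of Sec. 3.2.

If the prescribed $A$ vanishes, we can take all $A_m$ with odd $m$ to be zero, and the flows $\partial_\pm$ preserve this condition. A formal solution of (28) is determined by its restrictions to $x_\pm=0$. Consequently, *every formal solution of (28), and in particular of the heavenly equation, is the bosonic limit of a solution of (26).*

For $n=1$, system (26) reduces to $D_1^-D_1^+\phi=2e^{\partial_s\phi}$. This is the equation of [10], [11] for $v_0=e^{\partial_s\phi}$, in the sign convention of Sec. 2.1.

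For $n=2$, put $\xi,\bar\xi=(\theta_1\mp i\theta_2)/2$, $g={\rm Exp}(\phi+\omega\xi\bar\xi)$, $A=\lambda\xi+\bar\lambda\bar\xi$, and $v,\bar v=e^{\partial_s\phi\pm\omega}$. Then (26) gives $D_1^+\ln v=2\partial_s\bar\lambda$ and $D_1^-\bar\lambda=\bar v$, together with the same relations with the bars interchanged. Thus

$$D_1^-D_1^+\ln v=2\partial_s\bar v,\qquad D_1^-D_1^+\ln\bar v=2\partial_sv,\tag{29}$$

which is the $N=(1|1)$ superfield form of the equation of [12]. For $n>2$, system (26) answers the question of [13]. At $n=4$, its bosonic fields are $\phi$, an $SO(4)$ field, and the coefficient of $\theta_1\theta_2\theta_3\theta_4$.

The flows (25) with $X=w^{2m}$ commute with all the $D_a^\pm$ and are symmetries of (26), nonlocal as in [11]. For $n=2$, the flows $X=\epsilon\theta_2w^{2m+1}$ commute with $D_1^\pm$. They give two infinite series of fermionic symmetries of (29).

## 4. Hirota equations

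We now express all the fields through one function. Define ${\rm Res}_\pm f(k)\,dk=\pm(f)_{-1}$ for series at $k=\infty$ and $k=0$, respectively. These residues are invariant under the substitution $w=W^\pm(k)$.

For $X\in\mathfrak a_\beta$, put $X^\Psi(l)={\rm Ad}\Psi^\beta(l)\,X(l,\theta)$, which is $X^\beta$ at $w=W^\beta(l)$. Writing the projections in (9) with the Cauchy kernel, we obtain

$$B_X(w)={\rm Res}_{\beta}\,X^\Psi(l)\,d_l\log\big(W^\beta(l)-w\big).\tag{30}$$

### 4.1. Free energy for even n

Let $n$ be even, and let $\langle F\rangle$ be the coefficient of $\theta_1\cdots\theta_n$. The $a$th term of $[F,G]$ does not contain $\theta_a$, so $\langle[F,G]\rangle=0$. The pairing $\langle FG\rangle$ is therefore Ad-invariant. It is nondegenerate on polynomials of either parity in $\theta$.

Hence a bosonic function $\mathcal F$ of $s$ and the times determines $\iota$-invariant one-forms $M^\alpha$, regular at $k=\infty$ and $k=0$, respectively, by

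$$D_Y\mathcal F={\rm Res}_\alpha\langle Y(k)M^\alpha\rangle\quad(Y\in\mathfrak a_\alpha),\qquad M^\alpha=(\Psi^\alpha)^{-1}d_k\Psi^\alpha.\tag{31}$$

The second relation determines all the $A_m$ in (22) recursively, as polynomials in the first derivatives of $\mathcal F$. Only $g$ is left undetermined.

**Equivalence.** *For every solution of (24), there is a function $\mathcal F$ satisfying (31). It obeys*

$$D_XD_Y\mathcal F={\rm Res}_{\beta,l}\,{\rm Res}_{\alpha,k}\left\langle X^\Psi(l)\,Y^\Psi(k)\,\frac{dW^\alpha(k)\,dW^\beta(l)}{\big(W^\alpha(k)-W^\beta(l)\big)^2}\right\rangle\tag{32}$$

*for all $X\in\mathfrak a_\beta$ and $Y\in\mathfrak a_\alpha$, the residue in $k$ being taken first. Conversely, if $\mathcal F$ and $g$ satisfy (32), with $\Psi^\pm$ defined by (31), then (23) solves the hierarchy. The field $g$ can be eliminated, so that (32) is a closed system for $\mathcal F$.*

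*a. Existence.* On pairs of symbols, consider the antisymmetric form

$$\Omega(F,G)=\sum_\alpha{\rm Res}_\alpha\langle F^\alpha d_wG^\alpha\rangle.$$

Put $\hat X=(X^+,X^-)$ and $\mathbf B_X=(B_X^+,B_X^-)$, and identify $B_X$ with $(B_X,B_X)$. Then $\hat X=B_X-\mathbf B_X$. We have $\Omega(B_X,B_Y)=0$ because the two residues cancel, and $\Omega(\mathbf B_X,\mathbf B_Y)=0$ because each vanishes. Therefore,

$$H(X,Y):=\Omega(\hat Y,\mathbf B_X)=\Omega(\hat X,B_Y),\qquad H(X,Y)-H(Y,X)=\Omega(\hat X,\hat Y).\tag{33}$$

By (30), $H(X,Y)$ is the right-hand side of (32).

Let $\varphi(Y)={\rm Res}_\alpha\langle YM^\alpha\rangle$. For arbitrary $\Psi$,

$$D_X\varphi(Y)={\rm Res}_\alpha\big\langle Y^\Psi\,d_k\big(D_X\Psi^\alpha(\Psi^\alpha)^{-1}\big)\big\rangle.\tag{34}$$

Under (24), this equals $H(X,Y)$.

For $\alpha\ne\beta$, we have $\Omega(\hat X,\hat Y)=0$. For $\alpha=\beta$, invariance of the pairing gives

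$$\Omega(\hat X,\hat Y)={\rm Res}_\alpha\langle X(d_kY+[M^\alpha,Y])\rangle=-\varphi([X,Y]).$$

Thus $D_X\varphi(Y)-D_Y\varphi(X)=-\varphi([X,Y])$. In view of (11), $\varphi$ is a closed one-form in the times. The formal Poincaré lemma supplies $\mathcal F$, and (32) follows.

*b. Converse.* Put $E_X^\alpha=D_X\Psi^\alpha(\Psi^\alpha)^{-1}-\tilde B_X^\alpha$. By (33) and (34), Eq. (32) says that the regular form ${\rm Ad}(\Psi^\alpha)^{-1}d_kE_X^\alpha$ is orthogonal to $\mathfrak a_\alpha$. Hence $E_X^\alpha$ is independent of $k$.

Since $E_X^+$ vanishes at infinity, it is zero. Write $E_X=E_X^-\in\mathfrak g_0$. By (20),

$$D_XU^+=\{B_X^+,U^+\},\qquad D_XU^-=\{B_X^-+E_X,U^-\}.\tag{35}$$

As $\Psi^+$ satisfies (24), Eq. (21) holds for $\alpha=+$, and so does (10) for $B^+$. On the other hand, we can repeat the derivation of (10) using (35). Since $B_Y^+=(Y^-)_{<0}-(Y^+)_{<0}$, the additional terms must satisfy

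$$\{E_X,Y^-\}_{<0}=\{E_Y,X^-\}_{<0}.$$

Take $Y=w^{-2m}$ and $Y=\epsilon\theta_aw^{-2m-1}$, with $2m$ greater than the order of the pole of $X^-$. The most singular terms give $\{E_X,c/w\}=0$ and $[E_X,e_a]=0$. The second relation makes $E_X$ independent of $\theta$, and the first then makes it independent of $s$. It therefore drops out of (35), and we obtain (9).

*c. Elimination of $g$.* The right-hand side of (32) depends on $g$ only through $c$ and $e_a$. For $X=\epsilon\theta_a/w$ and $Y=Y_0w$, Eq. (32) reads

$$D_XD_Y\mathcal F=-\langle Y_0\,\epsilon\,ce_a\rangle.$$

This determines $ce_a$. Next, $c^2=\frac12w^2\{ce_1/w,ce_1/w\}$. After a choice of the square root, $c$ and $e_a$ are thus local functions of the derivatives of $\mathcal F$. This completes the proof.

A hierarchy with odd $n$ embeds into the one with $n+1$ by setting $\eta_{n+1}=\theta_{n+1}$ at zero values of the additional times. For $n=1$, we can avoid these times altogether.

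### 4.2. The N=(1|1) hierarchy

Write $D_m=D_{w^m}$ for even $m\neq0$ and $\epsilon D_m=D_{\epsilon\theta w^m}$ for odd $m$. We introduce the operators

$$\nabla=\sum_{\alpha m>0,\ m\ \rm even}\frac{k^{-m}}{|m|}D_m-\delta_{\alpha,-}\,\partial_s,\qquad\Delta=\alpha\sum_{\alpha m>0,\ m\ \rm odd}k^{-m}D_m.$$

For a bosonic superfield $\phi$, we put

$$y=k\,e^{-\nabla\phi},\qquad\chi=\frac{\Delta\phi}{k\partial_k\log y},\qquad\psi=\tfrac12y\,\partial_s\chi.\tag{36}$$

In this subsection, a bar means that $(\alpha,k)$ is replaced with $(\beta,l)$.

**Equivalence.** *The dispersionless $N=(1|1)$ 2DTL hierarchy is equivalent to the following equations for $\phi$, with $\alpha,\beta=\pm$:*

$$\bar\nabla\nabla\phi=\tfrac12\partial_s\log(y^2-\bar y^2)-\frac{2\psi\bar\psi}{y^2-\bar y^2},\tag{37}$$

$$\bar\nabla\chi=-K,\qquad K:=\frac{2y(\psi-\bar\psi)}{y^2-\bar y^2},\tag{38}$$

$$\bar\Delta\chi=\delta_{\alpha\beta}\frac{2kl}{k^2-l^2}-\frac{2y\,l\partial_l\bar y}{y^2-\bar y^2}+\bar\chi\,l\partial_lK.\tag{39}$$

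*The right-hand sides are expanded first in $l$ and then in $k$. The Lax data are given by $W=y+\psi\theta$ and $\tilde\eta=\theta+\chi$.*

For $n=1$, the general solution of (19) is indeed $\tilde\eta=\theta+\chi$ and $W=y(1+\frac12(\partial_s\chi)\theta)$. Here $y$ and $\chi$ are arbitrary series odd in $k$, with the leading behavior required by (7). For $\tilde B=b_0+b_1\theta$, Eqs. (20) become

$$D\chi=2b_1,\qquad D\log y=\partial_sb_0+(\partial_s\chi)b_1.\tag{40}$$

Given a solution, write $g={\rm Exp}\,\phi$. Then $\partial_s\phi=\log c$, and (25) gives

$$D_X\phi=h(X):={\rm Res}_\alpha\big(X^\Psi|_{\theta=0}\big)\,d_k\log y,\qquad X\in\mathfrak a_\alpha.\tag{41}$$

Since $X^\Psi|_{\theta=0}$ is $k^m$ or $\epsilon k^m\chi$, these relations are exactly (36).

We now sum (30) over $m$ and set $w=y+\psi\theta$. As $W^\beta(\pm l)=\pm\bar y+\bar\psi\theta$, we have

$$\Phi:=\tfrac12\log\big[(w-W^\beta(l))(w-W^\beta(-l))\big]=\tfrac12\log(y^2-\bar y^2)+\tfrac12K\theta.$$

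For the bosonic flows, $\sum l^{-m}B_{w^m}/|m|$ equals $-\Phi+\frac12\log(-l^2)$ if $\beta=+$, and $-\Phi+\log w$ if $\beta=-$. Terms independent of $s$ and $\theta$, including the subtractions $k^m$ in $\tilde B^\alpha$, do not affect (20). The term $\log w=\log k+q$ generates $\partial_s$, which is subtracted in the definition of $\bar\nabla$. Thus $\bar\nabla$ acts by (40) with $b_0+b_1\theta=-\Phi$. This gives (37) and (38).

For the fermionic flows, $\beta\sum l^{-m}B_{\epsilon\theta w^m}$ is the part odd in $l$ of $\epsilon(\theta+\bar\chi)\,l\partial_l\log(W^\beta(l)-w)$. After subtracting the terms $X^\alpha$, we obtain

$$b_0+b_1\theta=\epsilon\left(-\theta\,\frac{y\,l\partial_l\bar y}{y^2-\bar y^2}+\bar\chi\,l\partial_l\Phi+\delta_{\alpha\beta}(\theta+\chi)\frac{kl}{k^2-l^2}\right).$$

The first equation in (40) is then (39).

Conversely, let $\phi$ satisfy (37)–(39), and define Lax data by (36), so that (41) holds. Let $\mathsf D_X$ denote the derivative prescribed by (9). The preceding calculation shows that $D_X=\mathsf D_X$ on $\chi$ for all $X$, and on $y$ for $X=w^{2m}$.

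It remains to consider the action on $y$ of $Y=\epsilon\theta w^{2r+1}$. For $X=w^{2m}$, the $w^0$ term of (10) for $B^-$ gives the identity $\mathsf D_Xh(Y)=\mathsf D_Yh(X)$. Therefore,

$$D_Yh(X)=D_YD_X\phi=D_Xh(Y)=\mathsf D_Xh(Y)=\mathsf D_Yh(X).$$

Also, $D_Y\log c=\partial_sh(Y)=\mathsf D_Y\log c$ by the $k^0$ term of (20). The functions $c$ and $h(w^{2m})$ determine $y$. Hence $D_Yy=\mathsf D_Yy$, and the equivalence is proved.

As an illustration, take $\alpha=+$ and $\beta=-$. The coefficient of $l/k$ in (39) is $D_{-1}D_1\phi=2e^{\partial_s\phi}$, the dispersionless $N=(1|1)$ 2DTL equation.

## 5. Conclusions

The dispersionless hierarchy of [11] is the first member of the family (7)–(9), which has $N=(n|n)$ supersymmetry for arbitrary $n$. The lowest flows give the extended heavenly equation (26), with Lax representation (27) and arbitrary characteristic data. Estimate (15) establishes the semiclassical limit for solutions, including the two-sublattice solutions (13) of the scalar lattice. The hierarchy is equivalent to Hirota equations (32) for even $n$, and to Eqs. (37)–(39) for $n=1$.

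Convergence has been proved only for analytic data and short times, and the other existence statements are formal in the times. All fields are complex. Real forms, and the relation of $\mathcal F$ to the asymptotics of the lattice tau function, have not been studied here.
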